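\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{rtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Int}{\mathbf{Int}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\BPL}{\mathbf{BPL}}
\newcommand{\QInt}{\mathbf{QInt}}
\newcommand{\QKCcd}{\mathbf{QKC.cd}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}

\title{Modelling three intuitionistic variables by two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Description of the research area}

Intuitionistic propositional logic $\Int$ is $\PSPACE$-complete~\cite{Statman},
while its one-variable fragment is decidable in polynomial time thanks to the
Rieger--Nishimura lattice~\cite{Nishimura}. M.~Rybakov~\cite{R08} proved that
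two variables already give $\PSPACE$-hardness, even for positive formulas and
for every logic between $\Int$ and the logic $\KC$ of the weak excluded middle.
This theorem heads the list of main results of his
dissertation~\cite[Theorem~1]{R25}.

The known proof~\cite[\S3.2.3]{R25} constructs an infinite two-variable Kripke
model whose levels grow doubly exponentially in width, together with two
families of formulas at each level. An induction on levels determines where
each formula fails. A comparison of growth rates selects a level that is wide
enough and has short formulas, and a further argument on levels shows that
these formulas still work when the model is attached to a countermodel. The
same hierarchy is used for predicate logics~\cite{RS19}, \cite[\S7.2.3]{R25}
and for intuitionistic modal logics~\cite{RS23}.

There is related algebraic work. The fact that two generators suffice to refute
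positive non-theorems, without a complexity bound, goes back to
S.~Mardaev~\cite{Mardaev} (see~\cite[\S3.3.3]{R25}). M.~O'Connor~\cite{OConnor}
used Bellissima's universal models to obtain lattice embeddings of free Heyting
algebras into the two-generated one.

\subsection*{Aim of the work}

Our aim is to prove Rybakov's theorem without the hierarchy. We use one fixed
substitution, made of Dummett's axiom, Peirce's law and one further formula,
and we verify it on five worlds.

\subsection*{Main results}

We prove the theorem in the strongest form given in~\cite[\S3.2.4]{R25}, where
the lower end of the interval is Visser's basic logic $\BPL\subseteq\Int$.

\begin{rtheorem}\label{th:main}
Let $\BPL\subseteq L\subseteq\KC$; in particular, $L$ may be any logic between
$\Int$ and $\KC$. Then the positive two-variable fragment of $L$ is
$\PSPACE$-hard.
\end{rtheorem}

The only result we take from the literature for Theorem~\ref{th:main} is
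Statman's theorem for unboundedly many variables, which is also the starting
point of the known proof. The proof is complete at the end of
Section~\ref{sec:complexity}.

As a supplement, Section~\ref{sec:pred} removes the hierarchy from the proof of
the first-order counterpart~\cite[\S7.2.3]{R25} as well.

\begin{rtheorem}\label{th:pred}
Let $\QInt\subseteq L\subseteq\QKCcd$. Then the positive fragment of $L$ with
two individual variables and one unary predicate letter is $\Sigma^0_1$-hard.
\end{rtheorem}

\subsection*{Description of the methods}

We simulate variables by attaching new worlds to a countermodel, a method due
to J.~Halpern~\cite{Halpern}. Its intuitionistic form, in which the substituted
formulas are disjunctions true at all attached worlds, is Rybakov's.
Lemma~\ref{lem:ext} isolates the induction from his proof, and the worlds
$a$, $b$, $g_3$ below also occur near the top of his model.

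The new step is to replace only three variables, by two, leaving the others
alone (Lemma~\ref{lem:32}). Doing this to all triples at once removes about a
third of the variables and multiplies the length by at most nine, so
logarithmically many rounds suffice. Gaining one generator and iterating is a
familiar pattern from Whitman's work on free lattices~\cite{Whitman}.

\section{Basic definitions and facts}

\subsection{Syntax and Kripke semantics}

Formulas are built from variables and $\bot$ with $\wedge$, $\vee$, $\to$.
A formula is \emph{positive} if it does not contain $\bot$. The \emph{length}
$|\varphi|$ of a positive formula is the number of occurrences of variables
in it.

A \emph{model} consists of a nonempty set $W$ of worlds, a transitive
antisymmetric relation $R$ on $W$, and a valuation such that a variable true at
$w$ is true at every world of $R(w)=\{v: wRv\}$. We say that $w$ \emph{sees}
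the worlds of $R(w)$. The connectives $\wedge$ and $\vee$ are evaluated within
a world, and $\bot$ is false everywhere. A \emph{witness against}
$\psi\to\chi$ is a world where $\psi$ is true and $\chi$ is false. An
implication is false at $w$ if and only if $w$ sees a witness against it.
A model is \emph{intuitionistic} if $R$ is reflexive. Except in
Lemma~\ref{lem:bpl}, all our models are intuitionistic.

\subsection{Logics}

The logic $\BPL$~\cite{Visser} consists of the formulas true in all models, and
$\Int$ consists of those true in all intuitionistic models. Both are closed
under substitution. The logic $\KC=\Int+\neg p\vee\neg\neg p$ is true in every
intuitionistic model with a greatest world.

\subsection{Necessary facts}

We use Statman's theorem~\cite{Statman}: \emph{the set of positive formulas
belonging to $\Int$ is $\PSPACE$-complete.}

A model $\M'$ is an \emph{extension} of $\M$ if its frame is obtained from that
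of $\M$ by adding \emph{new} worlds that see no \emph{old} ones. The order
between old worlds is kept, but the valuation may change.

\begin{lemma}\label{lem:ext}
Let $\M'$ be an extension of $\M$, let $\varphi$ be positive, and let $\sigma$
be a substitution. Suppose that for every variable $\theta$ of $\varphi$:
\begin{itemize}
\item[\rm(a)] $\sigma\theta$ is true at all new worlds;
\item[\rm(b)] at every old world, $\sigma\theta$ is true in $\M'$ if and only
if $\theta$ is true in $\M$.
\end{itemize}
Then {\rm(a)} and {\rm(b)} hold for every subformula $\theta$ of $\varphi$. In
particular, if $\M$ refutes $\varphi$, then $\M'$ refutes $\sigma\varphi$.
\end{lemma}

\begin{proof}
Use induction on $\theta$. The cases of $\wedge$ and $\vee$ are immediate.
Let $\theta=\psi\to\chi$. By (a) for $\chi$, no new world is a witness against
$\sigma\theta$. By (b) for $\psi$ and $\chi$, an old world is a witness against
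$\sigma\theta$ in $\M'$ if and only if it is a witness against $\theta$ in
$\M$. Since new worlds see only new worlds, (a) and (b) follow for $\theta$.
\end{proof}

\section{Complexity of the decision problem}\label{sec:complexity}

\subsection{The logic $\Int$}

Let $\delta=(p\to q)\vee(q\to p)$ and
\[
\begin{array}{lcl}
\beta_1 &=& \big((p\to q)\to p\big)\to p,\\[2pt]
\beta_2 &=& \big((q\to p)\to q\big)\to q,\\[2pt]
\beta_3 &=& \big((p\to q)\wedge(q\to p)\big)\to p.
\end{array}
\]

\begin{lemma}\label{lem:32}
Let $\varphi$ be a positive formula not containing $p$ or $q$, and let
$r_1,r_2,r_3$ be distinct variables of $\varphi$. Let $\sigma$ replace each
$r_i$ by $\delta\vee\beta_i$ and fix all other variables. Then
\[
\varphi\in\Int\iff\sigma\varphi\in\Int.
\]
\end{lemma}

\begin{proof}
The implication $(\Rightarrow)$ is closure under substitution. For the
converse, let $\M$ refute $\varphi$. Extend $\M$ by the five worlds shown here.
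\begin{center}
\begin{tikzpicture}[>=latex]
\node (a)  at (0,1.3)   {$a$};
\node (b)  at (2.5,1.3) {$b$};
\node (g1) at (0,0)     {$g_1$};
\node (g2) at (2.5,0)   {$g_2$};
\node (g3) at (5,0)     {$g_3$};
\draw[->] (g1)--(a);
\draw[->] (g2)--(b);
\node at (0.7,1.3) {$\Vdash p$};
\node at (3.2,1.3) {$\Vdash q$};
\end{tikzpicture}
\end{center}
Every old world sees $a$ and $b$, and
\[
\text{an old world $w$ sees $g_i$}\iff\text{$r_i$ is false at $w$ in $\M$}.
\tag{$*$}
\]
This is a partial order, because a variable false at a world is false at every
world that sees it. Let $p$ be true only at $a$, and $q$ only at $b$. Every
other variable keeps its values at old worlds and is true at new ones.

The only witness against $p\to q$ is $a$, and the only witness against $q\to p$
is $b$. This gives the first two lines of the table below. Hence the witnesses
against $(p\to q)\to p$ are $b,g_2,g_3$, and every old world sees $b$. This
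gives the third line. The fourth is symmetric to it, and the fifth follows
from the first two.
\[
\begin{array}{l|l}
\text{formula} & \text{is true exactly at}\\ \hline
p\to q & b,\ g_2,\ g_3\\
q\to p & a,\ g_1,\ g_3\\
(p\to q)\to p & a,\ g_1\\
(q\to p)\to q & b,\ g_2\\
(p\to q)\wedge(q\to p) & g_3
\end{array}
\]
By the first two lines, $\delta$ is true exactly at the new worlds. By the last
three, the only witness against $\beta_i$ is $g_i$. So $\delta\vee\beta_i$ is
true at all new worlds, and it is false at an old world $w$ if and only if $w$
sees $g_i$, which by $(*)$ means that $r_i$ is false at $w$ in $\M$.

Thus (a) and (b) of Lemma~\ref{lem:ext} hold for $r_1,r_2,r_3$. For the other
variables of $\varphi$ they hold by definition. Hence
$\sigma\varphi\notin\Int$.
\end{proof}

\begin{lemma}\label{lem:iter}
Given a positive formula $\varphi$ with $n$ variables, one can compute in
polynomial time a positive formula $\varphi^*$ in the variables $p,q$ such that
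$|\varphi^*|\leqslant 9n^6|\varphi|$ and
\[
\varphi\in\Int\iff\varphi^*\in\Int.
\]
\end{lemma}

\begin{proof}
While the current formula has $m\geqslant3$ variables, perform the following
round. Choose $\lfloor m/3\rfloor$ disjoint triples of its variables, and apply
Lemma~\ref{lem:32} to each triple in turn, with a fresh pair of variables in
the role of $p,q$. When at most two variables remain, rename them to $p,q$.

A round preserves membership and non-membership in $\Int$. It replaces each
occurrence of a variable at most once, by a formula of length at most $9$, so
it multiplies the length by at most $9$. It leaves $m'=m-\lfloor m/3\rfloor$
variables, and
\[
m'-2\leqslant\tfrac23(m-2).
\]
Hence there are at most $1+\log_{3/2}n$ rounds. Since $9<(3/2)^6$, every
formula that arises has length at most $9n^6|\varphi|$, and the time bound
follows.
\end{proof}

Together with Statman's theorem, Lemma~\ref{lem:iter} gives the following.

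\begin{theorem}\label{th:int}
The positive two-variable fragment of $\Int$ is $\PSPACE$-complete.
\end{theorem}

\subsection{The interval $[\BPL,\KC]$}

The next fact is due to V.~Jankov~\cite{Jankov}.

\begin{lemma}\label{lem:kc}
If $\psi$ is positive and $\psi\notin\Int$, then $\psi\notin\KC$.
\end{lemma}

\begin{proof}
Add to a countermodel a greatest world at which all variables are true, and
apply Lemma~\ref{lem:ext} with the identity substitution.
\end{proof}

So all logics between $\Int$ and $\KC$ have the same positive fragment, and
Theorem~\ref{th:int} yields Theorem~1 of~\cite{R25}.

\begin{corollary}
If $\Int\subseteq L\subseteq\KC$, then the positive two-variable fragment of
$L$ is $\PSPACE$-complete.
\end{corollary}

To reach $\BPL$, the proof in~\cite{R25} appeals to a common hard fragment of
the logics in the interval, going back to A.~Chagrov~\cite{Chagrov}. We use
instead the standard device of postulating reflexivity for subformulas; for
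another embedding of $\Int$ into $\BPL$, see~\cite{MaLin}. For a positive
formula $\psi$ in $p,q$, put $\top=p\to p$ and
\[
\Gamma=\top\wedge\bigwedge\big((\theta\wedge(\theta\to\chi))\to\chi\big),
\qquad
\psi^\circ=\Gamma\to(\top\to\psi),
\]
where $\theta\to\chi$ ranges over the implications that are subformulas of
$\psi$. The formula $\psi^\circ$ is positive, contains only $p,q$, and is
computable in polynomial time.

\begin{lemma}\label{lem:bpl}
If $\psi\in\Int$, then $\psi^\circ\in\BPL$. If $\psi\notin\Int$, then
$\psi^\circ\notin\KC$.
\end{lemma}

\begin{proof}
Since $\Gamma,\top\in\Int$, the formulas $\psi^\circ$ and $\psi$ are equivalent
in $\Int$, and the second claim follows from Lemma~\ref{lem:kc}.

Let $\psi\in\Int$, and let $\Gamma$ be true at a world $v$ of a model $\M$, not
necessarily reflexive. It suffices to show that $\psi$ is true throughout
$R(v)$. We may assume $R(v)\neq\varnothing$. Restrict $\M$ to $R(v)$ and take
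the reflexive closure of the relation, obtaining an intuitionistic model
$\mathfrak N$.

By induction, each subformula of $\psi$ has the same value in $\M$ and in
$\mathfrak N$ at every $u\in R(v)$. Indeed, the only difference between the
clauses for $\theta\to\chi$ at $u$ is that in $\mathfrak N$ the world $u$ itself
must not be a witness against it. But if $\theta\to\chi$ and $\theta$ are true
at $u$ in $\M$, then so is $\chi$, because $\Gamma$ is true at $v$. Since
$\psi$ is true in $\mathfrak N$, it is true throughout $R(v)$ in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:iter} and~\ref{lem:bpl}, for every positive $\varphi$ we have
$\varphi\in\Int$ if and only if $(\varphi^*)^\circ\in L$. The formula
$(\varphi^*)^\circ$ is positive, contains only $p,q$, and is computable in
polynomial time. Apply Statman's theorem.
\end{proof}

\section{Undecidability of logics of a unary predicate}\label{sec:pred}

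\subsection{Necessary facts}

The first-order language has no equality, constants or function symbols.
By $\QInt$ we denote intuitionistic predicate logic, and by $\QKCcd$ its
extension with $\neg p\vee\neg\neg p$ and
$\forall x\,(P(x)\vee q)\to\forall x\,P(x)\vee q$.

All models in this section are intuitionistic and have a constant domain $D$,
so both quantifiers are evaluated within a world. We call a sentence
\emph{refutable} if it is refuted in such a model. Replacing $D$ by
$D\times\N$, we may assume that $D$ is infinite. The logic $\QKCcd$ is true in
every such model with a greatest world.

Lemma~\ref{lem:ext} holds for extensions with the same domain and substitutions
for predicate letters, with (a) and (b) read for all values of the free
variables. The proof is the same, the quantifier cases being as immediate as
those of $\wedge$ and $\vee$.

We use three published results.
\begin{enumerate}
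\item The set of finite sets $T$ of tile types that do not tile $\N\times\N$ is
$\Sigma^0_1$-complete~\cite{Berger}.
\item From $T$ one can compute a sentence $\varphi_T$, with two individual
variables $x,y$ and only unary and binary letters, such that
$\varphi_T\in\QInt$ if $T$ does not tile $\N\times\N$, and $\varphi_T$ is
refutable if it does~\cite{KKZ}.
\item For any sentence $f$, replacing $\bot$ by $f$ and every other atom $A$ by
$A\vee f$ preserves membership in $\QInt$~\cite{Friedman}.
\end{enumerate}

\subsection{Positive fragments with two variables and one unary predicate}

We first replace the hierarchy of~\cite[\S7.2.3]{R25} by a family of chains.
Let $P$ be a unary letter. Define the sentences
\[
\varepsilon=\exists x\,P(x),\qquad
\chi_0=\forall x\,P(x),\qquad
\chi_{k+1}=\forall x\,\big(P(x)\vee(P(x)\to\chi_k)\big);
\]
the $\chi_k$ are first-order versions of the usual bounded depth formulas. Let
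\[
\gamma_i(x)=\big((\varepsilon\to P(x))\wedge\chi_{i+1}\big)\to
(\varepsilon\vee\chi_i).
\]

\begin{lemma}\label{lem:unary}
Let $\varphi$ be a refutable positive sentence whose letters are unary letters
$P_1,\dots,P_n$ other than $P$. Let $\sigma$ substitute
$\chi_{n+1}\vee\gamma_i(x)$ for $P_i(x)$. Then $\sigma\varphi$ is refutable.
\end{lemma}

\begin{proof}
Extend a countermodel with infinite domain $D$ by the following disjoint,
mutually incomparable chains.
\begin{itemize}
\item A chain of $n+1$ worlds, along which $P$ is interpreted by increasing
sets of sizes $1,\dots,n+1$. Every old world sees this whole chain.
\item For each $i\in\{1,\dots,n\}$ and $d\in D$, a chain of $i+1$ worlds with
least world $g_{i,d}$, along which $P$ is interpreted by increasing sets of
sizes $0,1,\dots,i$, the singleton being $\{d\}$. An old world sees this whole
chain if $P_i(d)$ is false at it, and none of the chain otherwise.
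\end{itemize}
At old worlds, $P$ is empty.

The sentence $\chi_0$ is false everywhere. The sentence $\chi_{k+1}$ is false
at $v$ if and only if $v$ sees a world where $P$ is strictly larger and
$\chi_k$ is false. So at a new world with exactly $j$ worlds strictly above it,
$\chi_k$ is true if and only if $j<k$. At old worlds, the first chain makes
$\chi_k$ false for all $k\leqslant n+1$. In particular, $\chi_{n+1}$ is true
exactly at the new worlds.

Let $v$ be a witness against $\gamma_i(d)$. Since $\chi_{i+1}$ is true at $v$,
the world $v$ is new. Since $\varepsilon$ is false there, $v=g_{j,e}$ for some
$j,e$. The values of $\chi_{i+1}$ and $\chi_i$ give $j=i$, and the truth of
$\varepsilon\to P(d)$ gives $e=d$. Conversely, $g_{i,d}$ is a witness against
$\gamma_i(d)$.

Hence $\chi_{n+1}\vee\gamma_i(d)$ is true at all new worlds, and it is false at
an old world exactly when $P_i(d)$ was false there. Apply Lemma~\ref{lem:ext}.
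\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pred}]
We transform $\varphi_T$ in three steps. None of them introduces a third
variable. Each preserves membership in $\QInt$, the first by fact~3 and the
others because they are substitutions. We check that each preserves
refutability.

First, apply the translation of fact~3 with $f=\exists x\,F(x)$, where $F$ is
fresh. The result is positive, and interpreting $F$ as empty preserves any
countermodel.

Second, eliminate the binary letters one at a time by Kripke's
trick~\cite{Kripke}, in the intuitionistic form of~\cite{RS19,R25}. For a binary
letter $B$, take fresh unary letters $S,S',Q,Q'$ and substitute
\[
\exists x\,S(x)\vee\big((Q(x)\wedge Q'(y))\to\exists x\,S'(x)\big)
\]
for $B(x,y)$. Extend a countermodel by maximal worlds $g_{d,e}$ for $d,e\in D$,
where $g_{d,e}$ is seen by exactly those old worlds at which $B(d,e)$ is false.
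At $g_{d,e}$, interpret $Q$ by $\{d\}$, $Q'$ by $\{e\}$, $S'$ by $\varnothing$,
and every other letter by the full relation. At old worlds, the four fresh
letters are empty. The first disjunct is true exactly at the new worlds, and at
$(d,e)$ the only witness against the second is $g_{d,e}$. So
Lemma~\ref{lem:ext} applies.

Third, apply Lemma~\ref{lem:unary}. We obtain a positive sentence $\psi_T$ with
two variables and one unary letter.

If $T$ does not tile $\N\times\N$, then $\psi_T\in\QInt\subseteq L$. If it does,
then $\psi_T$ is refutable. By Lemma~\ref{lem:ext}, it is still refuted after
adding a greatest world at which all atoms are true. Hence
$\psi_T\notin\QKCcd$, and so $\psi_T\notin L$. The theorem follows from fact~1.
\end{proof}

\section{Remarks}

The bound in Lemma~\ref{lem:iter} is all that Theorem~\ref{th:main} needs, but
it is weaker than the quadratic bound of~\cite{R25}. One preliminary
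substitution, again a form of Kripke's trick, improves on both. Let $\varphi$
have $n\geqslant3$ variables, and give them distinct binary codes of length
$m=\lceil\log_2n\rceil$. Using fresh variables $s$, $t$ and $p_{k,0},p_{k,1}$
for $1\leqslant k\leqslant m$, substitute
\[
s\vee\big((p_{1,e_1}\wedge\dots\wedge p_{m,e_m})\to t\big)
\]
for the variable $r$ with code $e_1\dots e_m$. Given a countermodel to
$\varphi$, make the fresh variables false at old worlds. For each $r$, add a
maximal world at which exactly $s,p_{1,e_1},\dots,p_{m,e_m}$ are true, seen by
the old worlds where $r$ is false. This world is the only witness against the
displayed implication, so Lemma~\ref{lem:ext} applies. The length has been
multiplied by $m+2$, and at most $2m+2$ variables remain.
Lemma~\ref{lem:iter} now gives a two-variable formula of length
$O(|\varphi|\log^7n)$.

We have not addressed the other results of~\cite{R25}, such as those on modal
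logics or on the predicate versions of Visser's logics.

\end{document}
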